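\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoAp}{Theorem A'}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nb}{\overline{\mathbb{N}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Invariant ellipses and non-uniform hyperbolicity]{Equicontinuity of invariant ellipses and $C^1$-openness of non-uniform hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liang, Marin and Yang proved that non-uniform hyperbolicity is $C^1$-open in a class of accessible partially hyperbolic symplectic diffeomorphisms with 2-dimensional center and bounded $C^2$ norm. We give a short proof, in which the passage to the limit is an application of the Arzel\`a--Ascoli theorem. The required equicontinuity comes from an elementary property of triods in the plane. The proof also covers the volume-preserving case, with no pinching condition and no periodic point.
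\end{abstract}

\maketitle

\section{Introduction}

A conservative diffeomorphism is \emph{non-uniformly hyperbolic} when, almost everywhere, none of its Lyapunov exponents is zero. Since the work of Pesin \cite{P} and Katok \cite{K}, such systems are known to share much of the structure of Anosov maps. The property itself, however, is fragile in the $C^1$ topology. This is the content of the Ma\~n\'e--Bochi theorem on surfaces \cite{B1} and of Bochi's extension to partially hyperbolic symplectic maps \cite{B2}.

Liang, Marin and Yang showed that control of the second derivative restores stability, first for $C^2$-small perturbations \cite{LMY1} and then for $C^1$-small perturbations with bounded $C^2$ norm \cite{LMY2}. They work in a class $\mathcal{E}^N_\omega(M)$ of accessible partially hyperbolic symplectic diffeomorphisms with 2-dimensional center and $C^2$ distance to the identity less than $N$. (The definitions are in Section 2.) The main theorem of \cite{LMY2} reads as follows.

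\begin{teoA}
For each $N>0$, non-uniform hyperbolicity is a $C^1$-open property in $\mathcal{E}^N_\omega(M)$.
\end{teoA}

The original proof starts from the Invariance Principle of Avila, Santamaria and Viana \cite{ASV} and needs three further tools to pass to the limit. The first is that limits of $u$-states are $u$-states. In \cite{LMY2} this is derived from the entropy criterion of Tahzibi and Yang \cite{TY} and a semicontinuity theorem for partial entropy; another proof is due to Obata and Poletti \cite{OP}. The second is Katok's theorem on hyperbolic periodic points. The third, which enters through \cite{LMY1}, is the uniform control of $su$-paths given by the stable accessibility theorem of Avila and Viana \cite{AV}.

Our proof keeps the Invariance Principle and uses none of these three tools. Their place is taken by a single topological statement, Proposition \ref{equi}: holonomy invariant fields of ellipses in the center bundle are equicontinuous, even when the diffeomorphism varies. We also obtain the volume-preserving Theorem A' of \cite{LMY2} without two of its hypotheses, namely pinching and the existence of a hyperbolic periodic point with distinct center exponents. The remaining theorems of \cite{LMY2}, on continuity points of the exponents, are not treated here.

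Several ideas are borrowed. Passing from an invariant measure to an invariant line or conformal structure goes back to Furstenberg \cite{F}. The version with a finite cover and an iterate is that of Kalinin and Sadovskaya \cite{KS}. Holonomies for the center derivative were studied in \cite{ASV,M,LMY2}, and Saghin \cite{S} showed that they exist and vary continuously without pinching. The Baire argument for $su$-paths comes from \cite{ASV,AV} and is of the type introduced by Effros \cite{E}. Making deformations of $su$-paths cross in a 2-dimensional transversal is the central idea of \cite{AV}. The triod lemma is a variant of the principle behind Moore's theorem \cite{Mo}, and triods are used to study accessibility classes in \cite{RV}. For cocycles over a fixed base, the analogue of Theorem A is due to Backes, Poletti and S\'anchez \cite{BPS}. To our knowledge, Proposition \ref{equi} and the resulting proof are new.

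\section{Preliminaries and Statements}

Let $M$ be a closed connected manifold and $\mu$ a probability measure in the Lebesgue class. When $M$ carries a symplectic form $\omega$, we take for $\mu$ the normalized symplectic volume.

A diffeomorphism $f$ is \emph{partially hyperbolic} if it has a nontrivial invariant splitting $TM=E^s\oplus E^c\oplus E^u$ such that, for some Riemannian metric, some positive continuous functions with $\upsilon,\widehat\upsilon<1$, and all unit vectors $v^*\in E^*_x$,
\begin{equation}\label{ph}
\|Df\,v^s\|<\upsilon(x)<\gamma(x)<\|Df\,v^c\|<\widehat\gamma(x)^{-1}<\widehat\upsilon(x)^{-1}<\|Df\,v^u\|.
\end{equation}
It is \emph{center bunched} if the functions can be chosen with
\begin{equation}\label{cb}
\max\{\upsilon,\widehat\upsilon\}<\gamma\widehat\gamma .
\end{equation}
We use the following standard facts \cite{HPS}. The splitting is continuous and persists, continuously, under $C^1$ perturbation. Nearby maps are always given this continued splitting. The bundles $E^s$ and $E^u$ are tangent to foliations $W^s$ and $W^u$, whose leaves are $C^2$ if $f$ is. Every $C^1$ curve tangent to $E^s$ or to $E^u$ stays in one leaf.

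An \emph{$su$-path} is a finite concatenation of paths contained in leaves of $W^s$ or $W^u$. The map $f$ is \emph{accessible} if any two points are the ends of an $su$-path.

\begin{defn}
$\mathcal{C}^N_\mu(M)$ is the set of $C^2$ partially hyperbolic diffeomorphisms $f$ that preserve $\mu$, are accessible and center bunched, and satisfy $\dim E^c=2$ and $\operatorname{dist}_{C^2}(f,\mathrm{id})<N$.
\end{defn}

The class $\mathcal{E}^N_\omega(M)$ of \cite{LMY2} is defined in the same way, except that $f$ preserves $\omega$ and \eqref{cb} is replaced by the following pinching and bunching conditions. There are $\alpha>0$ and positive continuous functions with $\chi(x)<\|Df\,v^s\|$ and $\|Df\,v^u\|<\widehat\chi(x)^{-1}$ such that
\[
\max\{\upsilon/\gamma,\ \widehat\upsilon/\widehat\gamma\}<\min\{\chi,\widehat\chi\}^\alpha,
\qquad \max\{\upsilon,\widehat\upsilon\}^\alpha<\gamma\widehat\gamma .
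\]
The first condition gives $\upsilon\widehat\upsilon<\gamma\widehat\gamma(\chi\widehat\chi)^\alpha<(\upsilon\widehat\upsilon)^\alpha$, so $\alpha<1$. The second then implies \eqref{cb}. Hence $\mathcal{E}^N_\omega(M)\subset\mathcal{C}^N_\mu(M)$.

Write $F_x=Df_x|E^c_x$. A \emph{stable holonomy} for $F$ is a family of linear isomorphisms $H^s_{x,y}\colon E^c_x\to E^c_y$, for $y\in W^s(x)$, that is continuous on pairs at bounded leafwise distance and satisfies
\[
H^s_{x,x}=\Id,\qquad H^s_{y,z}H^s_{x,y}=H^s_{x,z},\qquad H^s_{f(x),f(y)}F_x=F_yH^s_{x,y}.
\]
Unstable holonomies are defined likewise. The holonomy of an $su$-path is the composition of the holonomies of its legs.

Besides the theorems of Birkhoff and Oseledets, we quote two results. Each concerns a single diffeomorphism.

\begin{theorem}[{\cite[Theorem 0.1]{BW}}]\label{erg}
An accessible, center bunched, $C^2$ partially hyperbolic diffeomorphism that preserves $\mu$ is ergodic.
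\end{theorem}

In particular, each $f\in\mathcal{C}^N_\mu(M)$ has two center exponents $\lambda^c_1(f)\geq\lambda^c_2(f)$, constant almost everywhere. Their sum
\begin{equation}\label{sum}
\lambda^c_1(f)+\lambda^c_2(f)=\int\log|\det F_x|\,d\mu(x)
\end{equation}
is continuous in the $C^1$ topology.

\begin{theorem}[Invariance Principle, {\cite[Theorems B and C]{ASV}}]\label{IP}
Let $f$ be as in Theorem \ref{erg}. Suppose that $F$ has stable and unstable holonomies and that its Lyapunov exponents are all equal. Then there are probability measures $m_x$ on $\mathbb{P}(E^c_x)$, defined for every $x\in M$ and weak$^*$ continuous in $x$, that are invariant under $F$ and under both holonomies.
\end{theorem}

Here the $m_x$ disintegrate any invariant measure of the projectivized cocycle that projects to $\mu$. Invariance under $F$ holds at every point by continuity.

We will deduce Theorem A from the next statement.

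\begin{teoAp}
Let $f_k\to f$ in the $C^1$ topology, with $f_k,f\in\mathcal{C}^N_\mu(M)$. If $\lambda^c_1(f_k)=\lambda^c_2(f_k)$ for all $k$, then $\lambda^c_1(f)=\lambda^c_2(f)$.
\end{teoAp}

\subsection*{Strategy of the proof}
Up to a fixed finite cover and squaring, Theorem \ref{IP} gives each $f_k$ an invariant field of ellipses in $E^c$, possibly degenerate to segments. The growth rate of such a field is a center exponent, and it is the integral of a continuous function. If the fields converge uniformly, then $f$ has a center exponent equal to the average of the two, and we are done.

To prove equicontinuity, suppose that the $k$-th field takes distant values at two points close to $p$. Using accessibility, we grow from each point a Y-shaped set on which the field is almost constant. Both sets lie in a surface transverse to $E^s\oplus E^u$ and approximate the same Y. This forces them to meet, a contradiction.

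\subsection*{Conventions}
Let $\Nb=\N\cup\{\infty\}$ be the one-point compactification. In Sections 3--5, $(f_k)_{k\in\Nb}$ is a family of center bunched $C^2$ partially hyperbolic diffeomorphisms with 2-dimensional center and bounded $C^2$ norm. We assume that $f_k\to f_\infty=f$ in the $C^1$ topology and that $f$ is accessible. Constant families are allowed, and no measure is involved. After dropping finitely many terms, \eqref{ph} and \eqref{cb} hold for all $k$ with the same metric and functions. The letter $C$ denotes constants independent of $k$.

We fix a smooth immersion $M\to\R^n$ and view all tangent spaces as subspaces of $\R^n$. The Euclidean norm $|\cdot|$ is comparable to the norm in \eqref{ph}. We use the latter to estimate growth rates; switching between the two only changes $C$.

\section{Continuity of holonomies}

The next proposition is essentially known \cite{S}. We include a direct proof, because we need the uniform bound (b).

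\begin{prop}\label{hol}
Each $Df_k|E^c_k$ has stable and unstable holonomies $H^*_{k,x,y}$, where $*\in\{s,u\}$. There is $\beta>0$ such that, for every $R>0$, the following holds on the set of $(k,x,y)$ with $x,y$ joined in a leaf of $W^*_k$ by a curve of length $\ell\leq R$:
\begin{itemize}
\item[(a)] $H^*_{k,x,y}$ is continuous in $(k,x,y)$;
\item[(b)] $|H^*_{k,x,y}v-v|\leq C\ell^\beta|v|$ for all $v\in E^c_k(x)$, with $C=C(R)$.
\end{itemize}
\end{prop}

\begin{proof}
The inverses $f_k^{-1}$ satisfy the same assumptions, so we only treat $*=s$. Write $g=f_k$ and omit the index $k$. Let $\Pi^s_x,\Pi^c_x,\Pi^u_x,\Pi^\perp_x$ be the projections associated with
\[
\R^n=E^s_x\oplus E^c_x\oplus E^u_x\oplus(T_xM)^\perp .
\]
They are continuous in $(k,x)$. Extend $Dg_x$ by zero on $(T_xM)^\perp$. Invariance of the splitting and the $C^2$ bound give, for $a\in\{s,c,u\}$ and all $x,y\in M$,
\begin{equation}\label{comm}
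\|\Pi^a_{g(y)}Dg_x-Dg_y\Pi^a_y\|=\|\Pi^a_{g(y)}(Dg_x-Dg_y)\|\leq C\,d(x,y).
\end{equation}
Choose $\theta,r\in(0,1)$ such that $\upsilon\le\theta$ and such that
\[
\frac{\upsilon(z)}{\gamma(y)\widehat\gamma(x)}\le\theta,\qquad
\frac{\widehat\upsilon(y)}{\widehat\gamma(x)}\le\theta,\qquad
\frac{\upsilon(x)}{\gamma(y)}\leq\theta
\]
whenever $x,y,z$ are within $r$ of one another.

\emph{Construction.} Let $x,y$ lie on a stable curve of length $\ell\leq R$. Let $x_j,y_j$ be their $j$-th iterates and $\ell_j\le\theta^j\ell$ the length of the $j$-th iterate of the curve. For $(a,b)\in\{(c,c),(u,c),(c,s)\}$ put
\[
H^{ab}_j(x,y)=(Dg^j|E^a_y)^{-1}\,\Pi^a_{y_j}\,Dg^j|E^b_x,
\qquad N^{ab}_j=\|(Dg^j|E^a_y)^{-1}\|\,\|Dg^j|E^b_x\|.
\]
Since $\ell_j\le r$ after a bounded number of iterates, the choice of $\theta$ gives
\[
N^{cc}_j\ell_j\leq C\theta^j\ell,\qquad N^{uc}_j\le C\theta^j,\qquad N^{cs}_j\leq C\theta^j .
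\]
By \eqref{comm} at $(x_j,y_j)$, in all three cases
\[
\|H^{ab}_{j+1}-H^{ab}_j\|\leq CN^{ab}_j\ell_j\leq C\theta^j\ell .
\]
Thus $H^{ab}_j$ converges uniformly, to a limit within $C\ell$ of $H^{ab}_0=\Pi^a_y|E^b_x$. Set $H^s_{x,y}=\lim_j H^{cc}_j(x,y)$. Uniform convergence proves (a). The other two limits are zero, because $N^{uc}_j,N^{cs}_j\to0$. Since also $\|\Pi^\perp_y|T_xM\|\le C\,d(x,y)$, we obtain
\begin{equation}\label{lip}
\|H^s_{x,y}-\Pi^c_y|E^c_x\|+\|\Pi^u_y|E^c_x\|+\|\Pi^c_y|E^s_x\|+\|\Pi^\perp_y|E^c_x\|\leq C\ell .
\end{equation}

\emph{The identities.} The relations $H^s_{x,x}=\Id$ and $H^s_{g(x),g(y)}F_x=F_yH^s_{x,y}$ follow from the formula. For a third point $z$ on the curve,
\[
H^{cc}_j(x,z)-H^{cc}_j(y,z)H^{cc}_j(x,y)
=(Dg^j|E^c_z)^{-1}\,\Pi^c_{z_j}\big(\Pi^s_{y_j}+\Pi^u_{y_j}+\Pi^\perp_{y_j}\big)\,Dg^j|E^c_x .
\]
By \eqref{lip}, the middle factor has norm at most $C\ell_j$ on $E^c_{x_j}$. So the right side is $O(\theta^j)$, and $H^s_{y,z}H^s_{x,y}=H^s_{x,z}$. In particular $H^s_{x,y}$ is invertible.

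\emph{Proof of (b).} By \eqref{lip}, it suffices to show that the bounded function $\Delta(x,y)=\|\Pi^s_y|E^c_x\|$ is at most $C\,d(x,y)^\beta$. For $d(x,y)\leq r$, \eqref{comm} gives
\[
\Delta(g(x),g(y))\leq\theta\,\Delta(x,y)+C\,d(x,y).
\]
Let $L>1$ be a Lipschitz constant for all $f_k^{-1}$, and take $\beta\in(0,1)$ with $\theta L^\beta<1$. Given $t=d(x,y)\in(0,r]$, let $j$ be the largest integer with $L^jt\leq r$. Iterating backwards $j$ times,
\[
\Delta(x,y)\leq C\theta^j+C\sum_{i=1}^j\theta^iL^it
\leq C(Lt/r)^\beta+Ct^\beta\sum_{i\geq1}(\theta L^\beta)^i\leq Ct^\beta.\qedhere
\]
\end{proof}

\section{Accessibility}

We parametrize $su$-paths by flows. For $v\in\R^n$ and $*\in\{s,u\}$, let $X^*_{k,v}(x)$ be the orthogonal projection of $v$ to $E^*_k(x)$. This vector field is continuous in $(k,v,x)$, and it is tangent to the leaves of $W^*_k$ and $C^1$ along them. Its integral curves stay in leaves and are therefore unique. So its time-one map $\phi^*_{k,v}$ is a homeomorphism, with inverse $\phi^*_{k,-v}$. By uniqueness, $\phi^*_{k,v}(x)$ is continuous in $(k,v,x)$.

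The map $v\mapsto\phi^*_{k,v}(x)$ into the leaf of $x$ is a submersion at $0$. Hence the group generated by the $\phi^*_{k,v}$ has open orbits in each leaf, and so it is transitive on each leaf.

For $w=(v_1,\dots,v_{2l})$ in the disjoint union $\mathcal{W}=\bigsqcup_{l\geq1}(\R^n)^{2l}$, put
\[
\phi_{k,w}=\phi^u_{k,v_{2l}}\circ\phi^s_{k,v_{2l-1}}\circ\dots\circ\phi^u_{k,v_2}\circ\phi^s_{k,v_1}.
\]
The flow lines form an $su$-path from $x$ to $\phi_{k,w}(x)$. Its holonomy $H_{k,w}(x)$ is continuous in $(k,w,x)$, by Proposition \ref{hol}(a).

\begin{lemma}\label{moves}
Let $z\in M$ and $\delta>0$. There are a closed Euclidean ball $B$ centered at $0$ and points $\psi_{k,b}(x)\in M$, continuous in $(k,b,x)\in\Nb\times B\times M$, such that $\psi_{k,0}(x)=x$ and:
\begin{itemize}
\item[(a)] $d(x,\psi_{k,b}(x))<\delta$, and these two points are joined by an $su$-path of $f_k$ whose holonomy $H$ satisfies $|Hv-v|\leq\delta|v|$ on $E^c_k(x)$;
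\item[(b)] $\{\psi_{\infty,b}(z):b\in B\}$ is a neighborhood of $z$.
\end{itemize}
\end{lemma}

\begin{proof}
The continuous map $e\colon\mathcal{W}\to M$, $e(w)=\phi_{\infty,w}(z)$, is onto because $f$ is accessible. Let $K_1,K_2,\dots$ be the closed balls in $\mathcal{W}$ with rational centers and radii. Each $e(K_i)$ is compact, so its boundary is nowhere dense. By Baire's theorem, some point $e(w_0)$ lies on none of these boundaries. Every neighborhood of $w_0$ contains some $K_i\ni w_0$, so $e$ maps it onto a neighborhood of $e(w_0)$. Define
\begin{equation}\label{psi}
\psi_{k,b}=\phi_{k,w_0}^{-1}\circ\phi_{k,w_0+b}.
\end{equation}
Then (b) holds for every ball $B$. The $su$-path defined by \eqref{psi} has holonomy $H_{k,w_0}(\psi_{k,b}(x))^{-1}H_{k,w_0+b}(x)$. This is continuous in $(k,b,x)$ and is the identity for $b=0$. Since $\Nb\times M$ is compact, (a) holds when $B$ is small.
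\end{proof}

\begin{cor}\label{cover}
Every lift of $f$ to a connected finite cover $\widetilde M$ is accessible.
\end{cor}

\begin{proof}
Let $\tilde z$ lie over $z$, and take $\delta$ so that the $\delta$-ball around $z$ is evenly covered. Lifting the flows in \eqref{psi} gives points $\tilde\psi_b(\tilde z)$ over $\psi_{\infty,b}(z)$ that are accessible from $\tilde z$, depend continuously on $b$, and equal $\tilde z$ for $b=0$. They stay in the sheet of $\tilde z$, so by (b) they fill a neighborhood of $\tilde z$. Thus all accessibility classes are open, and there is only one.
\end{proof}

\section{Limit of invariant ellipses}

An \emph{ellipse} in a plane $E\subset\R^n$ is a positive semidefinite symmetric $n\times n$ matrix $Q$ with trace $1$ and image contained in $E$. Equivalently,
\[
Q=v_1v_1^t+v_2v_2^t,\qquad v_1,v_2\in E,\qquad |v_1|^2+|v_2|^2=1 .
\]
Ellipses of rank two correspond to conformal structures on $E$, and those of rank one to lines. A linear isomorphism $T\colon E\to E'$ acts by $T_*Q=TQT^t/\tr(TQT^t)$. Clearly,
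\begin{equation}\label{act}
|Tv-v|\leq\delta|v|\ \text{ on }E\quad\Longrightarrow\quad\|T_*Q-Q\|\leq C\delta .
\end{equation}

\begin{prop}\label{equi}
For each $k\in\N$, let $Q_k$ be a continuous field of ellipses in $E^c_k$, invariant under the holonomies of $f_k$. Then the sequence $Q_k\colon M\to\R^{n\times n}$ is equicontinuous.
\end{prop}

We need one fact from plane topology. Let $Y$ be the union of three segments $I_1,I_2,I_3$ glued at a common endpoint, and let $e_i$ be the free endpoint of $I_i$.

\begin{lemma}\label{triod}
Let $\tau\colon Y\to\R^2$ be continuous, with $\tau(e_i)\notin\tau(I_j)$ for $i\neq j$. Then any two continuous maps $\tau',\tau''\colon Y\to\R^2$ close enough to $\tau$ have intersecting images.
\end{lemma}

\begin{proof}
Move a pair $(x,y)\in Y\times Y$, one coordinate at a time and along shortest arcs, as follows:
\[
(e_1,e_2)\to(e_1,e_3)\to(e_2,e_3)\to(e_2,e_1).
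\]
By hypothesis, $\tau(x)-\tau(y)$ never vanishes on the way. Its final value is the negative of its initial value, so its argument changes by an odd multiple of $\pi$. Continue along the same path with the coordinates exchanged. We get a loop in $Y\times Y$ on which $\tau(x)-\tau(y)$ has odd winding number around $0$. The same is then true of $\tau'(x)-\tau''(y)$. As $Y\times Y$ is contractible, this map vanishes somewhere.
\end{proof}

\begin{proof}[Proof of Proposition \ref{equi}]
Suppose not. Each $Q_k$ is continuous, so after passing to a subsequence there are $\epsilon>0$ and points $x_k\to p$, $y_k\to p$ with
\begin{equation}\label{far}
\|Q_k(x_k)-Q_k(y_k)\|>10\epsilon .
\end{equation}

\emph{Step 1: retraction to a surface.} Identify a small open neighborhood $V$ of $p$ with its image in $\R^n$. Using the projections of $f$ at $p$, set
\[
\xi^*(x)=\Pi^*_p(x-p)\quad(*=s,c,u),\qquad \rho(x)=|\xi^s(x)|+|\xi^u(x)| .
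\]
Then $(\xi^s,\xi^c,\xi^u)$ is a chart on $V$, and $\xi^c$ identifies $D=\{x\in V:\rho(x)=0\}$ with an open subset of $\R^2$. Define
\[
S_k(x)=\phi^u_{k,-\xi^u(x)}\circ\phi^s_{k,-\xi^s(x)}(x).
\]
The two-legged path from $x$ to $S_k(x)$ has Euclidean length at most $\rho(x)$.

Fix $\kappa>0$ with $\kappa(\|\Pi^s_p\|+\|\Pi^u_p\|)\leq1/2$. Shrinking $V$ and dropping finitely many $k$, we have $|X^*_{k,v}-v|\leq\kappa|v|$ on $V$, for $v\in E^*_\infty(p)$ and $*\in\{s,u\}$. So, as long as the path stays in $V$, the point $S_k(x)$ is within $\kappa\rho(x)$ of $x-\xi^s(x)-\xi^u(x)$. It follows that
\[
\rho(S_k(x))\leq\rho(x)/2 .
\]
Hence, for $x$ in a small open neighborhood $U$ of $p$, the successive paths have total length at most $2\rho(x)$ and never leave $V$. The iterates $S_k^j(x)$ converge, uniformly in $(k,x)$, to a point $\pi_k(x)\in D$. Thus $\pi_k(x)$ is continuous in $(k,x)$, and $\pi_k$ is the identity on $D\cap U$.

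By Proposition \ref{hol}(b) and \eqref{act}, $Q_k$ changes by at most $C(2^{-j}\rho(x))^\beta$ from $S_k^j(x)$ to $S_k^{j+1}(x)$. Summing over $j$, using the continuity of $Q_k$ and shrinking $U$, we get
\begin{equation}\label{ret}
\|Q_k(\pi_k(x))-Q_k(x)\|\leq\epsilon\qquad\text{for all }x\in U .
\end{equation}

\emph{Step 2: paths on which $Q_k$ is almost constant.} Call a path $\zeta\colon[0,1]\to D$ \emph{admissible} if, for every sequence $z_k\to\zeta(0)$ in $D$, there are paths $\zeta_k$ in $D$, defined for large $k$, such that
\[
\zeta_k(0)=z_k,\qquad \zeta_k\to\zeta\ \text{uniformly},\qquad \|Q_k(\zeta_k(t))-Q_k(z_k)\|\leq2\epsilon\ \text{ for all }t .
\]
We claim that, given $z\in D\cap U$ and a neighborhood $O$ of $z$ in $D$, every $a\in D$ close enough to $z$ is the end of an admissible path in $O$ starting at $z$.

Indeed, take $\delta$ so small that $C\delta\leq\epsilon$ in \eqref{act}, and that the $2\delta$-ball around $z$ lies in $U$ and is mapped into $O$ by $\pi_\infty$. By Lemma \ref{moves}(b), if $a$ is close to $z$ then $a=\psi_{\infty,b}(z)$ for some $b\in B$. The paths
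\[
\zeta(t)=\pi_\infty(\psi_{\infty,tb}(z)),\qquad \zeta_k(t)=\pi_k(\psi_{k,tb}(z_k))
\]
have the required properties, by Lemma \ref{moves}(a), \eqref{act} and \eqref{ret}.

\emph{Step 3: the triod.} Take an admissible path $\zeta$ in $D\cap U$ from $p$ to a point $a\neq p$. Let $t_1$ be the last time it visits $p$, and $t_2$ the first later time it visits $a$. Put $\Gamma=\zeta([t_1,t_2])$.

The set $\Gamma\setminus\{p,a\}$ is nonempty, bounded, and closed in the connected set $\R^2\setminus\{p,a\}$, so it is not open. Hence some point $z=\zeta(t_0)$ with $t_1<t_0<t_2$ is not interior to $\Gamma$. By Step 2, there is an admissible path $\eta$ that starts at $z$, avoids $p$ and $a$, and ends outside $\Gamma$. The three paths $\zeta|[t_1,t_0]$, $\zeta|[t_0,t_2]$ and $\eta$ define a map $\tau\colon Y\to D$ that satisfies the hypothesis of Lemma \ref{triod}.

Apply the admissibility of $\zeta$ to the sequence $\pi_k(x_k)\to p$, and then that of $\eta$ to the sequence $\zeta_k(t_0)\to z$. This gives continuous maps $\tau_k'\colon Y\to D$ converging uniformly to $\tau$. On the image of $\tau_k'$, the field $Q_k$ is within $\epsilon+2\epsilon+2\epsilon=5\epsilon$ of $Q_k(x_k)$.

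Starting from $y_k$ instead, we get maps $\tau_k''\to\tau$ on whose images $Q_k$ is within $5\epsilon$ of $Q_k(y_k)$. By Lemma \ref{triod}, the two images meet for large $k$. This contradicts \eqref{far}.
\end{proof}

\section{Proof of the theorems}

\subsection{Invariant ellipses}
Let $\widetilde M$ be the connected cover of $M$ associated with the intersection of the kernels of all homomorphisms $\pi_1(M)\to\mathbb{Z}/2$. This subgroup is characteristic and has finite index. So $\widetilde M$ is compact, and every diffeomorphism of $M$ lifts to it. By construction, every double cover of $M$ becomes trivial over $\widetilde M$.

We immerse $\widetilde M$ in $\R^n$ through $M$. The holonomies that Proposition \ref{hol} assigns to a lifted map are then the lifts of the holonomies on $M$.

\begin{lemma}\label{ell}
Let $g\in\mathcal{C}^N_\mu(M)$ have equal center exponents, and let $\tilde g$ be a lift of $g$ to $\widetilde M$. Then the center bundle of $\tilde g$ has a continuous field of ellipses that is invariant under the holonomies and under $D\tilde g^2$.
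\end{lemma}

\begin{proof}
By Lemma \ref{moves}, applied to the constant family $g$, any point is joined to all nearby points by $su$-paths whose holonomies are close to the inclusion in $\R^n$. So every holonomy invariant field of ellipses, or of unordered pairs of lines, is continuous on $M$.

Let $m_x$ be given by Theorem \ref{IP}, and fix $p\in M$. By accessibility, every $m_x$ is the image of $m_p$ under a linear isomorphism.

Suppose first that the support of $m_p$ has at most two points. The supports then form an invariant continuous field of lines, or of pairs of distinct lines. Over $\widetilde M$, a field of pairs splits into two continuous line fields. Each of them is holonomy invariant, because leaves are connected. They are either preserved or exchanged by $D\tilde g$, because $\widetilde M$ is connected. In either case we have a line field with the required invariance, and we view it as a field of ellipses of rank one.

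Suppose now that the support has more than two points. Let $G$ be the closed group of linear automorphisms of $E^c_p$ that have determinant $\pm1$ and preserve $m_p$. We claim that $G$ is compact. Otherwise there are $T_j\in G$ such that $T_j/\|T_j\|$ converges to a map of rank one. Along a subsequence, the images under $T_j$ of the kernel of this map also converge. Then $T_j$ converges pointwise on $\mathbb{P}(E^c_p)$ to a map with at most two values, and $m_p=(T_j)_*m_p$ is supported on these values, a contradiction.

Averaging over $G$ gives a $G$-invariant ellipse $Q(p)$. Define $Q(x)=T_*Q(p)$, where $T\colon E^c_p\to E^c_x$ is any linear isomorphism taking $m_p$ to $m_x$. The result does not depend on $T$. So $Q$ is invariant under $Dg$ and under the holonomies, and it is therefore continuous. Lift it to $\widetilde M$.
\end{proof}

\subsection{Theorem A'}
Write $f_\infty=f$ and choose lifts with $\tilde f_k\to\tilde f_\infty$ in the $C^1$ topology. By Corollary \ref{cover}, applied to each $f_k$ as a constant family, all these lifts are accessible. The maps $g_k=\tilde f_k^{\,2}$ are center bunched, have the same foliations as $\tilde f_k$, and preserve the normalized lift $\tilde\mu$ of $\mu$. By Theorem \ref{erg} they are ergodic. Their center exponents are $2\lambda^c_1(f_k)$ and $2\lambda^c_2(f_k)$.

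For finite $k$, let $Q_k$ be the field given by Lemma \ref{ell}. By Proposition \ref{equi} on $\widetilde M$ and the Arzel\`a--Ascoli theorem, we may assume that $Q_k$ converges uniformly. The limit $Q_\infty$ is a continuous field of ellipses in $E^c_\infty$, invariant under $Dg_\infty$. For $k\in\Nb$ define
\[
\varphi_k(x)=\log\tr\big(Dg_k(x)\,Q_k(x)\,Dg_k(x)^t\big).
\]
Then $\varphi_k\to\varphi_\infty$ uniformly. If $Q_k(x)=v_1v_1^t+v_2v_2^t$, the invariance of $Q_k$ gives
\[
\sum_{i=0}^{j-1}\varphi_k(g_k^i(x))=\log\big(|Dg_k^j(x)v_1|^2+|Dg_k^j(x)v_2|^2\big).
\]
Divide by $j$ and let $j\to\infty$ at a typical point. The theorems of Birkhoff and Oseledets yield
\begin{equation}\label{rate}
\frac14\int\varphi_k\,d\tilde\mu\in\{\lambda^c_1(f_k),\lambda^c_2(f_k)\}\qquad\text{for every }k\in\Nb .
\end{equation}
For finite $k$ the two exponents are equal, so the left side is $\frac12(\lambda^c_1(f_k)+\lambda^c_2(f_k))$. By \eqref{sum}, this equality passes to the limit. Now \eqref{rate} for $k=\infty$ says that the average of $\lambda^c_1(f)$ and $\lambda^c_2(f)$ is one of these two numbers. Hence they are equal. \qed

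\subsection{Theorem A}
Let $f_k\to f$ in the $C^1$ topology, with $f_k,f\in\mathcal{E}^N_\omega(M)$, and suppose that no $f_k$ is non-uniformly hyperbolic. We must show that $f$ is not either.

By ergodicity, $0$ is a Lyapunov exponent of $f_k$ almost everywhere. Its multiplicity is even, because the nonzero exponents of a symplectic map come in opposite pairs. The exponents along $E^s$ and $E^u$ are nonzero, so $\lambda^c_1(f_k)=\lambda^c_2(f_k)=0$. This reasoning applies to any partially hyperbolic splitting of $f_k$ with 2-dimensional center. Such a splitting is therefore unique, being determined by the signs of the exponents, and for large $k$ it is the continuation of the splitting of $f$.

Theorem A' gives $\lambda^c_1(f)=\lambda^c_2(f)$, and \eqref{sum} gives $\lambda^c_1(f)+\lambda^c_2(f)=0$. So both center exponents of $f$ vanish. \qed

\end{document}
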